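# Inelastic scattering of light by a cold trapped atom: Motional sidebands beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The motion of a laser-cooled atom in a trap adds sidebands to the inelastic peaks of its fluorescence spectrum. These sidebands are known at second order in the mechanical coupling. That expansion fails when the Mollow splitting is close to the trap frequency and the coupling reaches the linewidth. In the limit of resolved sidebands we give the spectrum near this resonance in closed form, to all orders in the ratio of coupling to linewidth and for any saturation. We also obtain the intensity correlation function. Both follow from an exact solution of the Jaynes–Cummings model with atomic decay, incoherent excitation and dephasing. At strong coupling more than half of the central inelastic peak passes into motional sidebands, and the rest becomes a continuum of Lorentzians.

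## I. INTRODUCTION

A photon scattered by a trapped atom can exchange energy with the center-of-mass oscillation, so the fluorescence is a probe of the motion. Motional sidebands of the elastic peak were calculated by Lindberg [1] and by Cirac *et al.* [2], and have been used to measure the cooling rate of a single ion [3].

Bienert, Merkel and Morigi [4] showed that the inelastic peaks of the Mollow triplet [5] also acquire sidebands, and evaluated them at second order in the Lamb-Dicke parameter $\eta$. Their method has been applied to three-level atoms and to atoms in resonators [6]. More recently, Pandey *et al.* [7] found replicas of the triplet on all phonon sidebands of a solid-state emitter. They factorize electronic and vibrational correlations, assuming that the phonons decay much faster than the emitter.

Neither approach covers an undamped oscillation that exchanges excitations coherently with the dressed atom. This happens when the Mollow splitting approaches the trap frequency $\nu$, which is also where the cooling is resonant. The expansion parameter is then $g/\gamma$, with $g$ the sideband coupling and $\gamma$ the linewidth, and it can be large however small $\eta$ is.

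Here we evaluate the spectrum near this resonance for every value of $g/\gamma$. The sidebands of Ref. [4] correspond to the lowest terms of the expansion of our line shapes in $g$.

The reduction to a Jaynes–Cummings model of the dressed atom [8] is a known idea. It has been used for ion gates [9] and for driven atoms in cavities, where very narrow fluorescence lines were predicted [10]. Cooling at strong sideband coupling was studied in Ref. [11]. The difficulty is that spontaneous emission both lowers and raises the dressed atom. Known closed solutions of the damped model [12,13] rely on a triangular structure that is lost when both processes are present. That case has been treated with damping-basis recurrences and matrix continued fractions [14,15], which also allow for oscillator damping. We start from a recurrence of this kind and show that, for an undamped oscillator, it can be solved in closed form. To our knowledge this solution is new.

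Section II states and discusses the spectrum, Sec. III derives it, and Sec. IV concludes. The appendices contain the error estimates and the analysis of the poles.

## II. SPECTRUM OF RESONANCE FLUORESCENCE

We use the setup of Ref. [4]. A two-level atom with lowering operator $\sigma=|g\rangle\langle e|$ oscillates along one axis, with phonon operator $a$. A laser of frequency $\omega_L$, Rabi frequency $\Omega$ and detuning $\delta<0$ makes an angle $\theta$ with this axis. A detector at angle $\psi$ and with resolution $\kappa$ records, up to the dipole pattern,

$$S(\omega)={\rm Re}\int_0^\infty dt\,e^{-[\kappa+i(\omega-\omega_L)]t}\,\langle D^\dagger(t)D(0)\rangle,\qquad D=\sigma e^{-i\eta(a+a^\dagger)\cos\psi}.\tag{1}$$

The Rabi frequency at the trap center is $\Omega_0=\Omega$ for a traveling wave and $\Omega_0=\Omega\cos\varphi$ for a standing wave, with $0<\varphi<\pi/2$. We define

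$$\Omega_R=\sqrt{\delta^2+\Omega_0^2},\quad \Delta=\Omega_R-\nu,\quad \chi=\frac{|\delta|}{\Omega_R},\quad c_\pm=\frac{1\pm\chi}{2},\quad q=\frac{c_-^2}{c_+^2},\tag{2}$$

$$\Gamma=\frac\gamma2(1+\chi^2),\quad \Gamma_2=\frac\gamma4(3-\chi^2),\quad s=\frac{2\chi}{1+\chi^2},\quad P_e=\frac{1-\chi^2}{2(1+\chi^2)}.\tag{3}$$

For an atom at rest, $\Gamma$ and $\Gamma_2$ are the half-widths of the central and lateral Mollow peaks. The quantity $s$ is the population difference of the dressed states and $P_e$ is the excited-state population. The sideband coupling, assumed nonzero, is

$$g=\tfrac12\eta\Omega|\cos\theta|\times\begin{cases}1&\text{traveling wave},\\ \chi\sin\varphi&\text{standing wave}.\end{cases}\tag{4}$$

The only small parameter is $\epsilon=\gamma/\nu$. We take

$$\epsilon\to0\quad\text{at fixed }\ g/\gamma,\ \Delta/\gamma,\ \chi\in(0,1)\ \text{ and fixed angles}.\tag{5}$$

Then $\eta=O(\epsilon)$, and the cooled motion is thermal with mean phonon number $\bar n=q/(1-q)$.

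### A. Results

Besides the elastic peak, of weight $I_{\rm el}=c_+c_-s^2$, the spectrum through order $\eta^2$ consists of five groups of lines. They are centered at $\omega_L\pm\ell\nu$ with $\ell=0,1,2$. At leading order in $\epsilon$ each group is

$$S(\omega_L\pm\ell\nu+\omega')=I_{\pm\ell}\,{\rm Re}\,\hat C_\ell(\kappa\mp i\omega').\tag{6}$$

The outer groups sit on a flat background formed by the wings of the others. The weights are

$$I_0=4c_+c_-P_e^2,\quad I_{\pm1}=c_+c_-P_e,\quad I_{+2}=\eta^2\bar nK_+I_1,\quad I_{-2}=\eta^2(\bar n+1)K_-I_1,\tag{7}$$

where

$$K_\pm=\begin{cases}(\cos\psi-c_\mp\cos\theta)^2&\text{traveling wave},\\ \cos^2\psi+c_\mp^2(2\pm\chi)^2\cos^2\theta\tan^2\varphi&\text{standing wave}.\end{cases}\tag{8}$$

To write the line shapes we introduce

$$A=z+\Gamma_2+i\Delta,\qquad B=z+\Gamma_2-i\Delta,$$

$$R=\sqrt{4z(z+\Gamma)+s^2\Gamma^2}=\sqrt{(2z+\gamma)(2z+\gamma\chi^2)},\qquad w_\pm=\frac{R\pm s\Gamma}{2},$$

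$$x=\frac{z-sw_-}{z+sw_+},\qquad \alpha_\ell=\frac{(Aw_-+\ell g^2)(Bw_++\ell g^2)}{g^2(A+B)R}.\tag{9}$$

The root behaves as $2z$ at infinity and is cut along $[-\gamma/2,-\gamma\chi^2/2]$. Off the cut $|x|<1$, so the series

$$\Phi_\ell=(1-x)^\ell\sum_{j=0}^\infty\binom{j+\ell}{\ell}\frac{x^j}{\alpha_\ell+j+1}\tag{10}$$

converges geometrically. Our main result is

$$\boxed{\hat C_0(z)=\frac{s}{w_-+s(z+\Gamma)}+\frac{z(1-x)^2}{s(z+\Gamma)R}\,\alpha_0\Phi_0}\tag{11}$$

and, for $\ell\ge1$,

$$\boxed{\hat C_\ell(z)=\frac{1}{Aw_-+\ell g^2}\left[w_--\ell x\,\frac{Bw_--\ell g^2}{A+B}\,\Phi_\ell\right].}\tag{12}$$

These functions are regular on the imaginary axis, so one may let $\kappa\to0$ after the limit (5). Their inverse Laplace transforms $C_\ell(t)$ also give the intensity correlation function,

$$g^{(2)}(t)=1+\chi^2C_0(t)-(1+\chi^2)\,{\rm Re}\big[e^{-i\nu t}C_1(t)\big]+O(\epsilon).\tag{13}$$

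Away from the cut and from the point $z=-\Gamma_2$, the only singularities of $\hat C_\ell$ are poles. Every pole satisfies $\alpha_\ell=-j$, that is,

$$(Aw_-+\ell g^2)(Bw_++\ell g^2)+jg^2(A+B)R=0,\qquad j=0,1,2,\dots\tag{14}$$

This algebraic equation fixes the positions and widths of the lines at any coupling. We now describe its consequences, which are derived in Appendix B.

*Weak coupling.* At fixed $z$ with ${\rm Re}\,z>0$,

$$\hat C_0=\frac1{z+\Gamma}-\frac{g^2}{s(z+\Gamma)^2}\Big(\frac1A+\frac1B\Big)+O(g^4),$$

$$\hat C_1=\frac1A-\frac{g^2}{A^2}\Big[\frac sz+\frac{1-s^2}{s(z+\Gamma)}\Big]+O(g^4),\qquad \hat C_2=\frac1A+O(g^2).\tag{15}$$

The poles describe the Mollow triplet and the sidebands of Ref. [4]. Those of the elastic and central inelastic peaks lie at $\omega_L\pm\nu$. Those of the lateral peaks lie at $\omega_L\pm(\Omega_R-\nu)$ and $\omega_L\pm(\Omega_R+\nu)$.

The expansion soon breaks down. At $\Delta=0$ the truncated $\hat C_0(0)$ is negative once $g^2>s\Gamma\Gamma_2/2$. An axial traveling wave with $\eta=0.1$, $\gamma=\nu/10$, $\delta=-\nu/2$ and $\Omega=\sqrt3\,\nu/2$ already exceeds this value.

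*Centers of the groups.* For all $g\ne0$ and all $\Delta$,

$$\hat C_0(0)=1/\Gamma,\qquad \hat C_\ell(0)=0\quad(\ell\ge1).\tag{16}$$

The height of the inelastic spectrum at $\omega_L$ is therefore independent of the coupling. The other line shapes have holes pinned at $\omega_L\pm\nu$ and $\omega_L\pm2\nu$. For a traveling wave, an entire outer group vanishes at leading order in the direction $\cos\psi=c_\mp\cos\theta$.

*Narrow lines and cooling rate.* The central group contains infinitely many unshifted Lorentzians. For each $j\geq1$, the half-width $W_j$ is the unique root in $(0,\gamma\chi^2/2)$ of

$$W(\Gamma-W)\big[(\Gamma_2-W)^2+\Delta^2\big]=2jg^2(\Gamma_2-W)\sqrt{(\gamma-2W)(\gamma\chi^2-2W)}.\tag{17}$$

The $W_j$ are also relaxation rates of the total number of excitations. At weak coupling $W_1\simeq2sg^2\Gamma_2/(\Gamma_2^2+\Delta^2)$ is the usual cooling rate. At every coupling

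$$W_1<W_2<\dots<\frac{\gamma}{2}\,\frac{\delta^2}{\delta^2+\Omega_0^2},\tag{18}$$

and $W_1$ tends to this bound as $g/\gamma\to\infty$. Saturation of the cooling rate at a value proportional to $\gamma$ was found in Ref. [11]. Equation (17) gives the whole crossover, including the heating by upward transitions of the dressed atom.

*Strong coupling.* For $\Delta=0$, $g\gg\gamma$ and fixed $j\ge1$, the poles of order $g$ are

$$z=-\frac\gamma2\pm ig\big(\sqrt{j+\ell}\pm\sqrt j\big)+O(\gamma^2/g),\tag{19}$$

with independent signs (for $\ell=0$ the inner sign is $+$). The frequencies are those of the Jaynes–Cummings ladder. The half-width is $\gamma/2$ for all these lines, whatever the saturation. For $\ell\ge1$ there is also the $j=0$ doublet at $\pm g\sqrt\ell$.

The central peak develops sidebands at $\omega_L\pm2g\sqrt j$, each carrying the fraction $sq^{j-1}/(1+s)^2$ of its weight. Together they carry $1/(1+s)$, which exceeds one half and contains no power of $\eta$. The remainder is the first term of Eq. (11), a continuum of Lorentzians:

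$$\frac{s}{w_-+s(z+\Gamma)}=\int_{\gamma\chi^2/2}^{\gamma/2}\frac{dW}{z+W}\,\frac{s\sqrt{(\gamma-2W)(2W-\gamma\chi^2)}}{2\pi(1-s^2)\,W(\Gamma-W)}.\tag{20}$$

Its edges are those of the relaxation spectrum of a random walk on a half-line [16] with rates $\gamma c_\pm^2/2$. Here the walk runs over the rungs of the ladder.

## III. EVALUATION OF THE SPECTRUM

### A. Model

With $\hbar=1$ and in the frame of the laser, the master equation is $\dot\varrho=\mathcal L\varrho$, where

$$\mathcal L\varrho=-i[H,\varrho]-\frac\gamma2\{\sigma^\dagger\sigma,\varrho\}+\gamma\int_{-1}^1du\,\mathcal N(u)\,\sigma e^{-i\eta u(a+a^\dagger)}\varrho\,e^{i\eta u(a+a^\dagger)}\sigma^\dagger,$$

$$H=\nu a^\dagger a-\delta\sigma^\dagger\sigma+\frac\Omega2\Big[\zeta\big(\varphi+\eta(a+a^\dagger)\cos\theta\big)\sigma^\dagger+{\rm H.c.}\Big].\tag{21}$$

Here $\mathcal N$ is the normalized emission pattern. A traveling wave has $\zeta(y)=e^{iy}$ and $\varphi=0$, and a standing wave has $\zeta(y)=\cos y$.

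The dressed states are $|\pm\rangle=\sqrt{c_\mp}\,|g\rangle\pm\sqrt{c_\pm}\,|e\rangle$. With $\tau=|-\rangle\langle+|$ and $\tau_z=[\tau^\dagger,\tau]$,

$$\sigma=c_+\tau-c_-\tau^\dagger+\sqrt{c_+c_-}\,\tau_z.\tag{22}$$

Let $M=a^\dagger a+\tau^\dagger\tau$. In the limit (5), up to a constant,

$$H=\nu M+\Delta\tau^\dagger\tau+(a+a^\dagger)(g_\perp\tau^\dagger+g_\perp^*\tau+g_\parallel\tau_z)+O(\epsilon),\tag{23}$$

where $|g_\perp|=g$. The couplings are listed in Sec. III B.

We say that an operator $X$ has charge $k$ if $[M,X]=kX$. The part of $\mathcal L$ that is of order $\epsilon^0$ and conserves the charge is

$$\bar{\mathcal L}\varrho=-i[\Delta\tau^\dagger\tau+g_\perp a\tau^\dagger+g_\perp^*a^\dagger\tau,\varrho]+\gamma\big(c_+^2\mathcal D[\tau]+c_-^2\mathcal D[\tau^\dagger]+c_+c_-\mathcal D[\tau_z]\big)\varrho,\tag{24}$$

with $\mathcal D[X]\varrho=X\varrho X^\dagger-\frac12\{X^\dagger X,\varrho\}$.

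The state $\varrho_0\propto q^M$ is annihilated separately by the Hamiltonian and dissipative parts of $\bar{\mathcal L}$. It is the product of a thermal state $\mu$ of the motion and an atomic state with upper population $p=(1-s)/2$. Note that $\bar n=p/s$ and $\bar n+1=(1-p)/s$.

We set $O_0=Z=\tau^\dagger\tau-p$ and $O_\ell=a^{\ell-1}\tau$ for $\ell\geq1$, and define

$$C_\ell(t)=\frac{{\rm Tr}\{O_\ell\,e^{t\bar{\mathcal L}}(O_\ell^\dagger\varrho_0)\}}{{\rm Tr}\{O_\ell O_\ell^\dagger\varrho_0\}},\qquad \hat C_\ell(z)=\int_0^\infty dt\,e^{-zt}C_\ell(t).\tag{25}$$

Since $O_\ell\varrho_0=q^\ell\varrho_0O_\ell$, exchanging $O_\ell$ and $O_\ell^\dagger$ in this definition gives $C_\ell(t)^*$.

The average in Eq. (1) is taken in the cooled state $\bar\varrho$, defined as follows. We evolve $\varrho_0$ with the full Liouvillian and average over the waiting time with a smooth weight of compact support. The waiting times may be arbitrarily long in units of $1/\gamma$, but are held fixed as $\epsilon\to0$. The results do not depend on the weight.

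### B. Explicit form of the weights

Appendix A shows that the full master equation gives

$$\langle D^\dagger(t)D(0)\rangle=\sum_{\ell=-2}^2e^{i\ell\nu t}G_\ell(t)+O(\epsilon^3).\tag{26}$$

The $G_\ell$ vary on the time scale $1/\gamma$, and all remainders grow at most polynomially in $\gamma t$. With $\Pi_k$ the projector onto charge $k$,

$$G_\ell={\rm Tr}\{\sigma^\dagger e^{t\bar{\mathcal L}}\Pi_{-\ell}(\sigma\varrho_0)\}+O(\epsilon)\qquad(|\ell|\le1),$$

$$G_{\pm2}={\rm Tr}\{\tilde D^\dagger e^{t\bar{\mathcal L}}\Pi_{\mp2}(\tilde D\varrho_0)\}+O(\epsilon^3),\tag{27}$$

where

$$\tilde D=-i\eta\cos\psi\,(a+a^\dagger)\sigma+[\Lambda,\sigma],\qquad \Lambda=\frac{g_\perp a^\dagger\tau^\dagger-g_\perp^*a\tau}{2\nu}+\frac{g_\parallel}{\nu}(a^\dagger-a)\tau_z.\tag{28}$$

For fixed $\kappa/\gamma>0$ these estimates can be integrated in Eq. (1). Two integrations by parts show that the groups $|\ell|\le1$ contribute near $\omega_L\pm2\nu$ a term of order $\epsilon^2$ that is independent of $\omega'$. This is the flat background.

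We insert Eq. (22) and use $\tau_z=2Z-s$, $p(1-p)=P_e^2$ and $c_+^2p=c_-^2(1-p)=c_+c_-P_e$. This gives Eq. (6) for $\ell=0,1$, with the stated $I_{\rm el}$, $I_0$ and $I_{\pm1}$.

The parts of $\tilde D$ with charge $\mp2$ are $d_+a\tau$ and $d_-a^\dagger\tau^\dagger$, where

$$d_+=-i\eta c_+\cos\psi-\frac{\sqrt{c_+c_-}\,g_\perp^*-2c_+g_\parallel}{\nu},\qquad d_-=i\eta c_-\cos\psi-\frac{\sqrt{c_+c_-}\,g_\perp+2c_-g_\parallel}{\nu}.$$

Hence $I_{+2}=|d_+|^2\bar np$ and $I_{-2}=|d_-|^2(\bar n+1)(1-p)$. At this order we may put $\Omega_0=2\sqrt{c_+c_-}\,\nu$.

*Traveling wave.* Here $g_\perp=\frac i2\eta\Omega\cos\theta$ and $g_\parallel=0$, so

$$d_\pm=\mp i\eta c_\pm(\cos\psi-c_\mp\cos\theta).$$

*Standing wave.* Here $g_\perp=-\frac12\eta\Omega\chi\sin\varphi\cos\theta$ and $g_\parallel=-\eta\Omega\sqrt{c_+c_-}\sin\varphi\cos\theta$, so

$$d_\pm=\mp\eta c_\pm\big[i\cos\psi+c_\mp(2\pm\chi)\cos\theta\tan\varphi\big].$$

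These amplitudes give Eq. (8).

### C. Explicit form of the line shapes

We now evaluate Eq. (25) without approximation. The calculation involves only $\Gamma$, $\Gamma_2$, $s$, $\Delta$ and $g$. It therefore holds for any two-level system with dephasing whose decay rate exceeds its incoherent excitation rate. The phase of $g_\perp$ is absorbed into $a$.

*Recurrence.* We use thermally ordered monomials, which are the left damping basis of Ref. [12]:

$$\sum_{n,m}e_{n,m}\frac{\lambda^n\lambda'^m}{n!\,m!}=e^{\lambda a^\dagger}e^{\lambda'a}e^{-\bar n\lambda\lambda'}.$$

They form a complete orthogonal set for the product ${\rm Tr}\{\mu XY^\dagger\}$, with squared norms $n!\,m!\,\bar n^n(\bar n+1)^m$. The generating function gives

$$a\,e_{n,m}=e_{n,m+1}+(\bar n+1)n\,e_{n-1,m},\qquad e_{n,m}a=e_{n,m+1}+\bar nn\,e_{n-1,m},$$

$$a^\dagger e_{n,m}=e_{n+1,m}+\bar nm\,e_{n,m-1},\qquad e_{n,m}a^\dagger=e_{n+1,m}+(\bar n+1)m\,e_{n,m-1}.$$

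Charge conservation allows the expansion

$$e^{t\bar{\mathcal L}^\dagger}O_\ell=\sum_{n\ge0}\Big[(u_n+f_nZ)\,e_{n,n+\ell}+v_ne_{n,n+\ell-1}\tau+y_ne_{n-1,n+\ell}\tau^\dagger\Big],\tag{29}$$

where terms with a negative index are absent. By orthogonality, $C_0=f_0$ and $C_\ell=v_0$ for $\ell\ge1$. At $t=0$ this coefficient equals one and all others vanish.

Consider an operator $X_+|+\rangle\langle+|+X_-|-\rangle\langle-|+v\tau+y\tau^\dagger$. The commutator of $a^\dagger\tau+a\tau^\dagger$ with it has the components

$$av-ya^\dagger,\qquad a^\dagger y-va,\qquad a^\dagger X_+-X_-a^\dagger,\qquad aX_--X_+a.$$

The dissipator multiplies $1,Z,\tau,\tau^\dagger$ by $0,-\Gamma,-\Gamma_2,-\Gamma_2$. We put $X_+=u+(1-p)f$ and $X_-=u-pf$, and abbreviate $\beta=(1-s^2)/2s$ and $U_n=u_n-\beta f_n$. Then

$$\begin{aligned}
\dot u_n&=-igs(v_n-y_n),\\
\dot v_n&=-(\Gamma_2+i\Delta)v_n+ig[f_{n-1}-(n+\ell)U_n],\\
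\dot y_n&=-(\Gamma_2-i\Delta)y_n-ig[f_{n-1}-nU_n],\\
\dot f_n&=-\Gamma f_n+2ig(v_n-y_n)+\tfrac{ig}{s}\big[(n+1)v_{n+1}-(n+\ell+1)y_{n+1}\big].
\end{aligned}\tag{30}$$

The first equation contains no term with index $n+1$ because of detailed balance, $p(\bar n+1)=(1-p)\bar n$. This cancellation is the key to the solution.

From now on the same letters denote Laplace transforms. For ${\rm Re}\,z>0$ the transformed equations have exactly one solution of finite norm (Appendix B). It suffices to construct it for large real $z$, where $\alpha\equiv\alpha_\ell\simeq z^2/4g^2$ has positive real part and $0<x<1$.

Define

$$b=\frac{zAB}{sg^2(A+B)},\quad h_1=1+\frac{\ell sg^2}{zA},\quad h_2=1-\frac{\ell sg^2}{zB},\quad F_n=b(h_1U_n+\beta f_n),$$

so that $b(h_1-h_2)=\ell$. For $n\ge1$ we eliminate $v_n$ and $y_n$. The first of Eqs. (30) becomes

$$nU_n+F_n=f_{n-1}.\tag{31}$$

With its help,

$$\frac{ig}{s}\big[nv_n-(n+\ell)y_n\big]=-\frac{z}{s^2}\big[f_{n-1}-h_2F_n+n\beta f_n\big].$$

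We insert this in the last of Eqs. (30) at index $n-1$, and use $2ig(v_{n-1}-y_{n-1})=-2zu_{n-1}/s$. The result is

$$n\beta f_n-h_2F_n=-(2+s^2\Gamma/z)f_{n-1}-2sU_{n-1}.\tag{32}$$

*Initial conditions.* For $\ell\ge1$, Eqs. (31) and (32) hold for all $n\ge1$. The remaining equations are $zu_0=-igsv_0$ and $Av_0+ig\ell U_0=1$.

For $\ell=0$, the initial value $f_0(t=0)=1$ enters the equation for $f_0$. That equation takes the form (32) with $n=1$ if we assign $u_0$ the formal value $-s/2z$. This is allowed because $u_0$, whose true value is zero, drives no other coefficient.

The two cases give

$$\hat C_\ell=\frac{b\,u_0}{AF_0}\quad(\ell\ge1),\qquad \hat C_0=-\frac{sb\,f_0}{2zF_0}.\tag{33}$$

Both ratios are independent of the normalization of the solution of Eqs. (31) and (32).

*Solution.* Since $w_+w_-=z(z+\Gamma)$, the numbers $m_\pm=1\pm sw_\pm/z$ are the roots of

$$m^2-(2+s^2\Gamma/z)\,m+1-s^2=0,$$

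and $x=m_-/m_+$. Let $Y_n^\pm=\beta f_n+m_\pm U_n$. Adding $m_\pm$ times Eq. (31) to Eq. (32) gives

$$nY_n^\pm+(m_\pm-h_2)F_n=-\frac{2s}{m_\pm}Y_{n-1}^\pm,\qquad F_n=b\,\frac{(h_1-m_-)Y_n^++(m_+-h_1)Y_n^-}{m_+-m_-}.$$

The definition (9) of $\alpha$ is equivalent to

$$\alpha=b\,\frac{(m_+-h_2)(h_1-m_-)}{m_+-m_-},\qquad \ell-\alpha=b\,\frac{(m_--h_2)(m_+-h_1)}{m_+-m_-}.$$

The substitution $Y_n^\pm=(m_\pm-h_2)(-2s/m_+)^nQ_n^\pm/n!$ therefore leads to

$$n(Q_n^+-Q_{n-1}^+)=n(Q_n^--Q_{n-1}^-/x)=-\alpha Q_n^+-(\ell-\alpha)Q_n^-.\tag{34}$$

The coefficients are linear in $n$, so Laplace's integral method applies. With $\Psi(\lambda)=(1-\lambda)^\alpha(1-x\lambda)^{\ell-\alpha}$, take

$$Q_n^+=\int_0^1\frac{\lambda^n\Psi}{1-\lambda}\,d\lambda,\qquad Q_n^-=x\int_0^1\frac{\lambda^n\Psi}{1-x\lambda}\,d\lambda.\tag{35}$$

The first two members of Eq. (34) then equal $-n\int_0^1\lambda^{n-1}\Psi\,d\lambda$. The third equals $\int_0^1\lambda^n\Psi'\,d\lambda$, which is the same after integration by parts.

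The $Q_n^\pm$ are bounded in $n$. The squared norm of the $n$th term of Eq. (29) is thus at most a polynomial in $n$ times

$$\big[4s^2\bar n(\bar n+1)/m_+^2\big]^n=x^n.$$

Hence Eq. (35) is the solution of finite norm.

At $n=0$ we have $F_0=\Psi(0)=1$. The change of variable $\xi=(1-\lambda)/(1-x\lambda)$ gives

$$Q_0^-=x(1-x)^\ell\int_0^1\frac{\xi^\alpha\,d\xi}{(1-x\xi)^{\ell+1}}=x\Phi_\ell .$$

The coefficients at $n=0$ therefore satisfy

$$h_1U_0+\beta f_0=1/b,\qquad m_-U_0+\beta f_0=(m_--h_2)\,x\Phi_\ell.$$

Solving these two equations and inserting in Eq. (33), we obtain

$$\hat C_\ell=\frac{1-m_--b(h_1-1)(h_2-m_-)x\Phi_\ell}{A(h_1-m_-)},\qquad \hat C_0=\frac{s^2}{zm_+}\Big[\frac1{1-m_-}+\frac{b\,\Phi_0}{m_+}\Big].\tag{36}$$

The first expression is Eq. (12). The second becomes Eq. (11) on using $1/m_+=z(1-x)/sR$ and $b=\alpha_0R/[s(z+\Gamma)]$. Analytic continuation extends both to ${\rm Re}\,z>0$.

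Two limits provide checks. Without incoherent excitation, $s=1$ and $x=0$, and Eq. (12) is the damped Rabi result $z/(Az+\ell g^2)$. For $\gamma\to0$ and $\Delta=0$, the residues of $\hat C_1$ reproduce the unitary result $(1-q)\sum_nq^n\cos(g\sqrt n\,t)\cos(g\sqrt{n+1}\,t)$.

*Intensity correlations.* At leading order, a detection leaves the atom in the state $|g\rangle\langle g|\,\mu$. The trace with $\mu$ removes every $e_{n,m}$ in Eq. (29) except $e_{0,0}$. Thus $Z$ evolves into $C_0(t)Z$, and $\tau$ into $e^{-i\nu t}C_1(t)\tau$. Equation (13) follows from

$$\sigma^\dagger\sigma=P_e+\chi Z-\sqrt{c_+c_-}\,(\tau+\tau^\dagger),\qquad \langle g|Z|g\rangle=\chi P_e,\qquad \langle g|\tau|g\rangle=\sqrt{c_+c_-}.$$

The error estimate is Eq. (A2) applied to $D\bar\varrho D^\dagger$.

## IV. CONCLUSIONS

We have obtained the inelastic spectrum of a sideband-cooled atom near the resonance $\Omega_R=\nu$, at any ratio of mechanical coupling to linewidth. Equations (11) and (12) connect the weak sidebands of Ref. [4] to a resolved ladder of lines that takes most of the weight of the central peak. They also yield the intensity correlations, the spectral holes and the cooling rate.

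The line shapes are exact for the Liouvillian (24). For the full model they are the leading terms in $\gamma/\nu$. We have established the order of the errors but not their constants, and the estimates refer to the cooled state at finite waiting times. The node of a standing wave, where the weights (7) vanish, and the multiphonon resonances $\Omega_R\simeq2\nu,3\nu,\dots$ require a separate treatment.

## APPENDIX A: EXPANSION IN $\gamma/\nu$

We use the method of multiple time scales, with $\gamma=1$ and $\nu=1/\epsilon$. Let $E_m$ be the spectral projectors of $M$, and define

$$\|X\|_{(N)}=\sum_{m,m'}(1+m+m')^N\,\|E_mXE_{m'}\|_{\rm tr}.$$

We call $X$ regular if all these norms are finite and $X$ contains finitely many charges. The state $\varrho_0$ is regular.

Taylor expansion gives

$$\mathcal L=-i\nu[M,\cdot\,]+\sum_{n\ge0}\epsilon^n\mathcal L^{(n)},\qquad D=\sigma+\epsilon D_1+\dots$$

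Each term is polynomial in $a$ and $a^\dagger$ and preserves regularity. Each Taylor remainder acting on $X$ is bounded in trace norm by a constant times the next power of $\epsilon$ times some $\|X\|_{(N)}$.

*Growth of the norms.* We first show that

$$\|e^{t\bar{\mathcal L}}X\|_{(N)}\le {\rm const}\,(1+t)^N\|X\|_{(N)}.\tag{A1}$$

By the singular value decomposition of each block, it suffices to take $X=|\phi\rangle\langle\phi'|$ with normalized eigenvectors of $M$ at eigenvalues $m,m'$. Let $\pi_n$ and $\pi'_n$ be the distributions of $M$ at time $t$, starting from $\phi$ and $\phi'$.

The Kraus representation and the Cauchy–Schwarz inequality bound the trace norm of the $(n,n')$ block of $e^{t\bar{\mathcal L}}X$ by $(\pi_n+\pi'_{n'})/2$. Only blocks with $n-n'=m-m'$ occur. The jumps change $M$ by at most one, at a bounded rate, so

$$\frac{d}{dt}\langle(1+M)^N\rangle\le{\rm const}\,\langle(1+M)^{N-1}\rangle.$$

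Induction in $N$ gives Eq. (A1).

*The expansion.* Let $X^\epsilon=X_0+\epsilon X_1+\epsilon^2X_2+O(\epsilon^3)$ in trace norm, with regular $X_j$. We claim that

$$e^{t\mathcal L}X^\epsilon=\sum_{j=0}^2\epsilon^j\sum_ke^{-ik\nu t}X_{j,k}(t)+O(\epsilon^3),\tag{A2}$$

with finite sums, coefficients independent of $\epsilon$, and a remainder that is polynomially bounded in $t$. Inserting this form in the master equation gives

$$i\big([M,\cdot\,]-k\big)X_{j,k}=\sum_{n\ge0}\mathcal L^{(n)}X_{j-1-n,k}-\dot X_{j-1,k}.\tag{A3}$$

This fixes $(1-\Pi_k)X_{j,k}$ in terms of lower orders. Applying $\Pi_k$ to the next equation shows that $\Pi_kX_{j,k}$ evolves under $\bar{\mathcal L}$ with a known source. Its initial value follows from $\sum_kX_{j,k}(0)=X_j$.

By Eq. (A1), all coefficients and their time derivatives are regular and polynomially bounded. If the terms with $j=3$ are included, the sum solves the master equation up to a residual of order $\epsilon^3$. Since $e^{t\mathcal L}$ contracts the trace norm, Duhamel's formula proves Eq. (A2).

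The lowest terms are

$$X_{0,k}=e^{t\bar{\mathcal L}}\Pi_kX_0,\qquad (1-\Pi_k)X_{1,k}=\mathcal TX_{0,k},\qquad \mathcal T=\sum_{d\ne0}\frac{\mathcal L^{(0)}_d}{id},$$

where $\mathcal L^{(0)}_d$ is the part of $\mathcal L^{(0)}$ that shifts the charge by $d$. By Eq. (23), $\epsilon\mathcal T=-[\Lambda,\cdot\,]+\epsilon\mathcal T_\gamma$, where $\mathcal T_\gamma$ comes from the dissipator and acts only on the internal state.

*The cooled state.* Take $X^\epsilon=\varrho_0$ and average over the waiting time. Repeated integration by parts removes the terms with $k\ne0$. Thus $\bar\varrho=\varrho_0+\epsilon\varrho_1+\epsilon^2\varrho_2+O(\epsilon^3)$, with regular coefficients and $(1-\Pi_0)\varrho_1=\mathcal T\varrho_0$.

*The correlation function.* Now take $X^\epsilon=D\bar\varrho$, so that $X_0=\sigma\varrho_0$ and $X_1=D_1\varrho_0+\sigma\varrho_1$. The terms with $j=0$ give the first of Eqs. (27).

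For $|k|\ge2$ we have $X_{0,k}=0$, and hence

$$X_{1,k}=e^{t\bar{\mathcal L}}\Pi_k(X_1-\mathcal TX_0),\qquad (1-\Pi_k)X_{2,k}=\mathcal TX_{1,k}.$$

An internal operator has only the charges $0,\pm1$, so its trace against an operator of charge $k$ vanishes. The coefficient of $e^{-ik\nu t}$ in the correlation function is therefore

$$\epsilon^2\,{\rm Tr}\{D_1^\dagger X_{1,k}+\sigma^\dagger\mathcal TX_{1,k}\}=\epsilon\,{\rm Tr}\{\tilde D^\dagger X_{1,k}\}+O(\epsilon^3).$$

Here $\mathcal T_\gamma$ has dropped out by the same charge count. It also drops out of $\Pi_k(X_1-\mathcal TX_0)$, as does $\Pi_0\varrho_1$. Using $[\Lambda,\sigma\varrho_0]-\sigma[\Lambda,\varrho_0]=[\Lambda,\sigma]\varrho_0$, we find

$$\epsilon\,\Pi_k(X_1-\mathcal TX_0)=\Pi_k(\tilde D\varrho_0)+O(\epsilon^2).$$

Since $\tilde D$ is linear in $a$ and $a^\dagger$, it has no charge with $|k|\ge3$. This completes the proof of Eqs. (26) and (27).

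## APPENDIX B: UNIQUENESS AND POLES

*Uniqueness.* We use the scalar product ${\rm Tr}\{\varrho_0XY^\dagger\}$. The Hamiltonian part of $\bar{\mathcal L}^\dagger$ is skew-adjoint, because the Hamiltonian commutes with $\varrho_0$. The dissipative part is bounded, self-adjoint and nonpositive. The resolvent thus exists for ${\rm Re}\,z>0$ and provides a solution of finite norm.

Let $X$ be the difference of two such solutions, and let $X_n$ be its term with index $n$ in Eq. (29). In the normalized basis, neighboring indices are coupled with strength $O(\sqrt n)$. Taking the real part of the scalar product of the homogeneous equation with $\sum_{n\le N}X_n$ gives

$${\rm Re}\,z\sum_{n\le N}\|X_n\|^2\le{\rm const}\,\sqrt{N+1}\,\|X_N\|\,\|X_{N+1}\|.$$

The products $\|X_N\|\|X_{N+1}\|$ are summable, so the right side tends to zero along a subsequence. Hence $X=0$.

*Analytic structure.* Let $r$ be the principal square root of $(2z+\gamma\chi^2)/(2z+\gamma)$. Off the cut, ${\rm Re}\,r>0$, $R=(2z+\gamma)r$ and

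$$x=\Big(\frac{r-\chi}{r+\chi}\Big)^2,$$

so $|x|<1$. The first denominator in Eq. (11) equals $(2z+\gamma)(r+\chi)(1+\chi r)/[2(1+\chi^2)]$ and does not vanish. Equation (14) then follows by inspection.

A pole on the imaginary axis would require an eigenoperator with imaginary eigenvalue that overlaps $O_\ell$, by the mean ergodic theorem. The dissipator must annihilate such an operator, so $f_n=v_n=y_n=0$. Equations (30) then give $(n+\ell)u_n=0$. Only the identity remains, and it is orthogonal to $O_\ell$.

At $z=0$ we have $w_-=x=\alpha_0=0$, which gives Eq. (16). Equation (15) follows by expanding Eq. (10) in $1/\alpha_\ell=O(g^2)$.

*Real poles.* Equation (17) is $\alpha_0(-W)=-j$. On $(0,\gamma\chi^2/2)$ the function $-\alpha_0(-W)$ runs from $0$ to $\infty$. Its logarithmic derivative is at least

$$\Big[\frac1W-\frac1{\Gamma-W}\Big]+\Big[\frac1{\gamma-2W}+\frac1{\gamma\chi^2-2W}-\frac1{\Gamma_2-W}\Big].$$

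Both brackets are positive, because $W<\Gamma/2$ and $\Gamma_2>\gamma/2$. There is therefore exactly one root for each $j\ge1$. It increases with $jg^2$ and tends to $\gamma\chi^2/2$. Its residue in Eq. (11) is positive, since $0<x<1$ there. Finally, $\bar{\mathcal L}^\dagger M=-\Gamma Z$, so the same rates appear in the relaxation of $M$.

*Strong coupling.* For $\Delta=0$, Eq. (14) reads

$$z(z+\Gamma)(z+\Gamma_2)^2+(2j+\ell)g^2(z+\Gamma_2)R+\ell^2g^4=0.$$

For $|z|\sim g$ we have $R=2z+\Gamma+O(\gamma^2/g)$. Since $\Gamma+2\Gamma_2=2\gamma$, the variable $z'=z+\gamma/2$ obeys

$$z'^4+2(2j+\ell)g^2z'^2+\ell^2g^4=O(\gamma^2g^2).$$

For $j\geq1$ the nonzero roots of the left side are simple, which gives Eq. (19). At these roots $x\to q$ and $\alpha_0\simeq z^2/4g^2$. The residue of $\hat C_0$ thus tends to $(1-q)^2q^{j-1}/4s=sq^{j-1}/(1+s)^2$.

At fixed $z$, $\alpha_0\to0$ and only the first term of Eq. (11) survives. It equals $2s/[R+s(2z+\Gamma)]$, has no poles and vanishes at infinity. On the cut, at $z=-W$,

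$$|R|^2+s^2(\Gamma-2W)^2=4(1-s^2)\,W(\Gamma-W).$$

Cauchy's formula applied to its discontinuity gives Eq. (20).
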